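\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\AdS}{\mathrm{AdS}^{d+1}}
\newcommand{\dS}{\mathrm{dS}^{d+1}}
\newcommand{\Ein}{\mathrm{Ein}^{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rema}{Remark}

\title{Asymptotic symmetries and the Poisson boundary\\ of the relativistic Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angst and Tardif computed the Poisson boundary of the relativistic Brownian motion in the Lorentzian model manifolds and in expanding Robertson--Walker space-times. We give a short proof of their results. It rests on one observation: a limit of isometries fixing the current state of the process does not affect the limit of a uniformly continuous bounded harmonic function along the path. In Robertson--Walker space-times these limits are found from a single local martingale, the angular momentum. In Anti de Sitter space-time, three scalar equations replace the theory of random walks on semi-simple groups. Two borderline cases of the original statements need a correction, which we also provide.
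\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction and setting}

\subsection{The boundary problem for the relativistic diffusion}

The relativistic diffusion describes a particle in a Lorentzian manifold whose velocity is shaken by a noise which is isotropic in its rest frame. It was introduced by Dudley \cite{dudley} in Minkowski space-time and by Franchi and Le Jan \cite{flj} in general. Its Poisson boundary records what can still be observed of a path after an arbitrarily long time. Franchi and Le Jan conjectured that it consists of classes of light rays.

\medskip
The boundary was determined in Minkowski space-time by Bailleul \cite{bailleul}, see also \cite{br,devissage}, and by Angst \cite{angst1} for a flat fiber in exponential expansion. Angst and Tardif \cite{AT} then treated the three model manifolds and the expanding Robertson--Walker space-times. Their proof combines the d\'evissage theorems of \cite{devissage}, the almost sure asymptotics of \cite{angst2016}, shift couplings on spheres and rotation groups, and the regularity of Lyapunov exponents on semi-simple groups. Each geometry has its own decomposition of the process, and d\'evissage is applied up to three times in a row. We know of no later proof.

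\medskip
We recover these results from one criterion, Theorem \ref{theo.crit}, applied once in each space-time. In a Robertson--Walker space-time there is a single alternative, whatever the curvature of the fiber. If the angular momentum, normalized to be a local martingale, converges, then the boundary is the space of light rays. If it does not, its oscillations produce all the reflections fixing the causal limit of the path, and the boundary is the causal one. No frame bundle and no spatial coupling is needed. The Minkowski and de Sitter cases follow by a change of coordinates. In Anti de Sitter space-time, the two inequalities between exponents that are needed come from It\^o's formula and Jensen's inequality.

Besides standard stochastic calculus and the Iwasawa decomposition, we quote only the well-posedness of the diffusion and the existence of transition densities. All the asymptotic estimates are proved here.

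\medskip
Two statements of \cite{AT} are false in borderline cases which the proofs given there do not cover: Theorem 6(2) when $d=3$, and Theorem 9 when the expansion is close to linear. We prove corrected statements and give counterexamples in Remarks \ref{rem.three} and \ref{rem.hyp}. All the other cases are obtained as stated.

\medskip
Several ingredients are borrowed. Smoothing along the group and normalizing a path by its limit come from the proof of the d\'evissage theorem \cite{devissage}. The search for periods of harmonic functions is classical for random walks on groups \cite{furstenberg,azencott,raugi}; what we add is to obtain them as limits of isotropy groups. Letting two independent temporal processes meet is the idea of \cite{angst1}. The Iwasawa coordinates, the renormalization by the geodesic flow and the first half of the proof of Lemma \ref{lem.hyp} are adapted from \cite{AT}. The sign of the exponent of a flow on the circle is a classical fact, see \cite{baxendale}.

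\medskip
The next subsection fixes the notation and states the criterion. The results are stated in Section \ref{sec.statement} and proved in Section \ref{sec.proof}.

\subsection{Geometric and probabilistic framework}

Space-times have dimension $d+1$, with $d\geq 3$ as in \cite{angst2016}, whose hypotheses are those of \cite{AT}. We write $|\cdot|$ for the Euclidean norm, $\langle\cdot,\cdot\rangle$ for the form of $\R^{p,q}$, which has $p$ negative directions, and $[v]$ for the line spanned by $v$.

\subsubsection{Model manifolds}

Besides Minkowski space-time $\R^{1,d}$, these are
\[
\dS=\{\xi\in\R^{1,d+1}:\langle\xi,\xi\rangle=1\},\qquad
\AdS=\{\xi\in\R^{2,d}:\langle\xi,\xi\rangle=-1\}.
\]
A time-like curve of $\R^{1,d}$ whose past is bounded by a light-like hyperplane converges to a point of the causal boundary, identified with this hyperplane. The future causal boundary of $\dS$ is the sphere of null lines of $\R^{1,d+1}$. The conformal boundary $\Ein$ of $\AdS$ is the set of null lines of $\R^{2,d}$, and a \emph{light circle} is the set of lines in a totally null plane.

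\subsubsection{Robertson--Walker space-times}

Let $M$ be $\Sph^d$, $\R^d$ or $\Hyp^d$, of curvature $\kappa=1,0,-1$. We realize it in $\R^{d+1}$ as the unit sphere, the hyperplane $\{x^0=1\}$ or the upper unit hyperboloid. Its geodesic flow is then
\[
\phi_\tau(x,\Theta)=\bigl(\mathsf c(\tau)x+\mathsf s(\tau)\Theta,\;-\kappa\,\mathsf s(\tau)x+\mathsf c(\tau)\Theta\bigr),
\]
with $(\mathsf c,\mathsf s)=(\cos,\sin)$, $(1,\tau)$ or $(\cosh,\sinh)$. The space-time $(0,\infty)\times_\alpha M$ carries the metric $-\dd t^2+\alpha(t)^2\dd x^2$. We put
\[
H=\frac{\alpha'}{\alpha},\qquad \eta(t)=\int_1^t\frac{\dd u}{\alpha(u)},\qquad m(t)=\frac1{\alpha(t)}\int_0^t\alpha(u)\,\dd u ,
\]
and say that the horizon is finite if $\eta(\infty)<\infty$. We assume throughout that
\begin{itemize}
\item $\alpha$ is positive and $C^2$, and $H$ is positive and non-increasing;
\item if the horizon is infinite, then $\alpha(t)$ is bounded by a power of $t$ at infinity.
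\end{itemize}
This includes the class of \cite{AT}, since the sub-exponential and exponential growths allowed there exceed every power and so give a finite horizon.

\subsubsection{The relativistic diffusion}

This is the diffusion $Z_s=(\xi_s,\dot\xi_s)$ on the bundle of future unit time-like vectors with generator $\mathcal L_0+\frac{\sigma^2}2\Delta_{\mathcal V}$. Here $\mathcal L_0$ generates the geodesic flow, $\Delta_{\mathcal V}$ is the Laplacian of the fibers, and $\sigma>0$. Its law is preserved by the isometries which preserve the time orientation.

In a Robertson--Walker space-time, write $\xi_s=(t_s,x_s)$, let $\Theta_s\in T^1_{x_s}M$ be the direction of $\dot x_s$, and set $\eta_s=\eta(t_s)$. The lifetime is infinite and $\dot t_s>1$ for $s>0$, see \cite[Proposition 3.1 and Lemma 4.1]{angst2016}. In polar coordinates on the fibers, the definition reads
\begin{gather}
\dd t=\dot t\,\dd s,\qquad \dd\dot t=\Bigl(\tfrac{d\sigma^2}2\dot t-H(t)(\dot t^2-1)\Bigr)\dd s+\sigma\sqrt{\dot t^2-1}\,\dd B^0,\label{eq.temp}\\
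\dd x=\Theta\,\dd D,\qquad \dd\Theta=-\kappa x\,\dd D+\dd\Xi,\qquad
\dd\Xi=\sqrt{\dot C}\sum_{i=1}^{d-1}e_i\,\dd B^i-\tfrac{d-1}2\,\Theta\,\dd C.\label{eq.space}
\end{gather}
The $B^i$ are independent Brownian motions, $(\Theta,e_1,\dots,e_{d-1})$ is an orthonormal basis of $T_xM$, and the clocks $C,D$ start from $0$ and satisfy
\[
\dot C=\frac{\sigma^2}{\dot t^2-1},\qquad \dot D=\frac{\sqrt{\dot t^2-1}}{\alpha(t)}.
\]
The light ray leaving $\xi_s$ in the direction $\Theta_s$ is labelled by its position and direction at $t=1$, namely
\[
R_s:=\phi_{-\eta_s}(x_s,\Theta_s)\in T^1M.
\]

\subsubsection{Poisson boundary and asymptotic symmetries}

Let $(Z_s)$ be a diffusion with infinite lifetime on a manifold $X$, realized on the path space with laws $\Prob_z$ and filtration $(\mathcal F_s)$. Its Poisson boundary is the sigma field $\Inv$ of events invariant under the time shifts. The bounded harmonic functions are the functions $h(z)=\E_z[F]$ with $F$ bounded and invariant, and $h(Z_s)\to F$ almost surely. We say that $Y$ \emph{generates} $\Inv$ if $\Inv=\sigma(Y)$ up to $\Prob_z$-negligible sets, for every $z$.

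Let a Lie group $G$ act smoothly on $X$, each $g$ sending $\Prob_z$ to $\Prob_{gz}$. An \emph{asymptotic symmetry} of a path is a limit in $G$ of elements $k_n$ such that $k_nZ_{s_n}=Z_{s_n}$ for some times $s_n\to\infty$.

\begin{theo}\label{theo.crit}
Let $Y$ be a Borel function of the path with values in a homogeneous space $\mathcal B$ of $G$. Suppose that $Y$ is shift invariant and $Y(g\omega)=gY(\omega)$, on a set of paths which is invariant under $G$ and the shifts and has full measure for every $\Prob_z$. Suppose also that, for every $z$:
\begin{enumerate}
\item[\rm(R)] if $h$ is bounded and harmonic, then $g\mapsto h(gz)$ is continuous;
\item[\rm(L)] if moreover $h$ is $G$-invariant, then $\lim h(Z_s)$ is $\Prob_z$-almost surely constant;
\item[\rm(S)] $\Prob_z$-almost surely, the group generated by the asymptotic symmetries contains the stabilizer of $Y$.
\end{enumerate}
Then $Y$ generates $\Inv$.
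\end{theo}

The stabilizer need not be compact. This is what allows us to work directly with the natural boundary.

\section{Statement of the results}\label{sec.statement}

All limits are almost sure, as $s\to\infty$, and the starting point is arbitrary.

\subsection{Lorentz model manifolds}

The first two statements are Theorems 3 to 5 of \cite{AT}.

\begin{theo}\label{theo.causal}
In $\R^{1,d}$ and in $\dS$, the process $\xi_s$ converges to a point of the causal boundary, and this point generates $\Inv$.
\end{theo}

\begin{theo}\label{theo.ads}
In $\AdS$, the limit points of $[\xi_s]$ form a light circle $\ell_\infty\subset\Ein$. The line spanned by the longer of the two vectors $\xi_s,\dot\xi_s$, for the Euclidean norm, converges to a point $p_\infty\in\ell_\infty$. The pair $(p_\infty,\ell_\infty)$ generates $\Inv$.
\end{theo}

\subsection{Robertson--Walker space-times}

Put $\Lambda(y)=1$ if $d\geq4$ and $\Lambda(y)=\log(2+y)$ if $d=3$. With a finite horizon, the boundary depends on the condition
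\begin{equation}\label{eq.H}
\int^\infty H^3\,\Lambda(1/H)\,\dd t<\infty .
\end{equation}

\begin{theo}\label{theo.finite}
If the horizon is finite, then $x_s$ converges to a point $x_\infty\in M$.
\begin{enumerate}
\item If \eqref{eq.H} fails, then $\Theta_s$ does not converge, and $x_\infty$ generates $\Inv$.
\item If \eqref{eq.H} holds, then $(x_s,\Theta_s)$ converges in $T^1M$, and its limit generates $\Inv$.
\end{enumerate}
\end{theo}

\begin{rema}\label{rem.three}
For $d\geq4$ this is Theorem 6 of \cite{AT}, where the condition is $H^3\in L^1$. For $d=3$ the logarithm is necessary: if $H(t)=t^{-1/3}(\log t)^{-2/3}$ for large $t$, then $H^3\in L^1$, but we are in the first case. The proof in \cite{AT} uses its Proposition 4, which does ask for more than $H^3\in L^1$ when $d=3$.
\end{rema}

We turn to infinite horizons, starting with Theorems 7 and 8 of \cite{AT}.

\begin{theo}\label{theo.rays}
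Suppose that the horizon is infinite.
\begin{enumerate}
\item If $M=\R^d$ and $tH(t)\to c\in(0,1]$, then $(x_s-\eta_s\Theta_s,\Theta_s)$ converges, and its limit generates $\Inv$.
\item If $M=\Sph^d$, there are orthogonal unit vectors $u_\infty,v_\infty$ such that
$x_s=u_\infty\cos\eta_s+v_\infty\sin\eta_s+o(1)$, and $(u_\infty,v_\infty)$ generates $\Inv$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo.hyp}
Suppose that the horizon is infinite and $M=\Hyp^d$, and write $x=(x^0,\vec x)$. Then $\vec x_s/|\vec x_s|\to\theta_\infty\in\Sph^{d-1}$ and $\operatorname{arsinh}|\vec x_s|-\eta_s\to\delta_\infty\in\R$. Exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item The pair $(\theta_\infty,\delta_\infty)$ generates $\Inv$.
\item The ray $R_s$ converges. Its limit generates $\Inv$ and is not a function of $(\theta_\infty,\delta_\infty)$.
\end{enumerate}
Case {\rm(a)} holds if $\int^\infty e^{2\eta}m^{-3}\dd t=\infty$, and in particular if $\alpha(t)\leq t$ for large $t$. Case {\rm(b)} holds if $\int^\infty e^{2\eta}m^{-3}\Lambda(m)\,\dd t<\infty$.
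\end{theo}

\begin{rema}\label{rem.hyp}
Theorem 9 of \cite{AT} asserts {\rm(a)} for every infinite horizon. Its proof takes $tH(t)\to c<1$, so that $\alpha(t)\leq t$ for large $t$. Some restriction is needed: for $\alpha(t)=2t$ we have $e^{2\eta}=t$ and $m=t/2$, so {\rm(b)} holds. Our two integral tests are complementary for $d\geq4$. For $d=3$ they leave a logarithmic gap, in which the alternative is decided by the integral $J$ of Section \ref{sec.momentum}.
\end{rema}

\section{Proof of the results}\label{sec.proof}

We often use the following fact. Almost surely, a continuous real local martingale either has a finite bracket and converges, or has an infinite bracket and oscillates between $-\infty$ and $+\infty$.

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{theo.crit}]
Fix $z$ and a bounded invariant variable $F$, and let $h(z')=\E_{z'}[F]$.

\emph{Smoothing.} Let $\varphi\in C_c(G)$ be a probability density for a right Haar measure. The variable $F^\varphi(\omega)=\int F(k\omega)\varphi(k)\dd k$ is invariant, and
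\begin{equation}\label{eq.uc}
\sup_\omega|F^\varphi(g\omega)-F^\varphi(\omega)|\longrightarrow0\qquad\text{as }g\to\mathrm{Id}.
\end{equation}
When the support of $\varphi$ shrinks to the identity, (R) shows that
$\E_z[F^\varphi|\mathcal F_s]=\int h(kZ_s)\varphi(k)\dd k$ tends to $h(Z_s)=\E_z[F|\mathcal F_s]$. Hence $F^\varphi\to F$ weakly in $L^2(\Prob_z)$. The $\sigma(Y)$-measurable variables form a weakly closed subspace, so we may assume that $F$ itself satisfies \eqref{eq.uc}. Then also $\sup_{z'}|h(gz')-h(z')|\to0$ as $g\to\mathrm{Id}$.

\emph{Periods.} From any starting point and for each $g$, almost surely $h(gZ_s)\to F(g\omega)$. By equicontinuity, almost surely this holds locally uniformly in $g$. If $k=\lim k_n$ is an asymptotic symmetry of $\omega$, then for all $g$
\[
F(gk\omega)=\lim_n h(gk_nZ_{s_n})=\lim_n h(gZ_{s_n})=F(g\omega).
\]
The elements $k$ with this property form a group. So by (S), almost surely $F(g\omega)$ depends on $g$ only through $gY(\omega)$.

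\emph{Conclusion.} For $b\in\mathcal B$, let $F_b(\omega)=F(g\omega)$, where $g$ is a Borel function of $(b,Y(\omega))$ such that $gY(\omega)=b$. This variable is shift invariant. Almost surely the choice of $g$ is irrelevant, so that $b\mapsto F_b(\omega)$ is continuous and $F_b(k\omega)=F_b(\omega)$ for all $k\in G$. The harmonic function $z'\mapsto\E_{z'}[F_b]$ is therefore $G$-invariant. By (L), $F_b$ is $\Prob_z$-almost surely equal to a constant $\psi(b)$. By continuity, almost surely this holds for all $b$ at once. Taking $b=Y(\omega)$ gives $F=\psi(Y)$.
\end{proof}

\begin{lemm}\label{lem.R}
Condition {\rm(R)} holds in $\AdS$ for $G\subset\mathrm{SO}_0(2,d)$, and in Robertson--Walker space-times for $G=\mathrm{Isom}(M)$.
\end{lemm}

\begin{proof}
Let $\tau$ be a finite stopping time unchanged by $G$, so that $h(gz)=\E_z[h(gZ_\tau)]$. Since $G$ acts continuously on integrable densities, it suffices that $Z_\tau$ have a density on a $G$-invariant submanifold.

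In $\AdS$ take $\tau=1$, and let $V_1,\dots,V_d$ and $V_0$ be the diffusion and drift fields of the frame equation \eqref{eq.frame} below. The fields $V_i$, $[V_i,V_j]$, $[V_0,V_i]$ and $[V_i,[V_0,V_i]]=\pm V_0$ span $\mathfrak{so}(2,d)$. H\"ormander's theorem \cite{hormander} gives the density.

In a Robertson--Walker space-time, let $\tau$ be the hitting time of $\{t=T\}$, where $T=t_0+1$. As $\alpha$ is only $C^2$, we use the following case of \cite[Theorem 1.1]{DM}, see also \cite{CMPZ}. \emph{If $b,\Sigma$ are bounded, measurable in $t$ and uniformly Lipschitz in $(x,v)\in\R^{2d}$, and if $\Sigma\Sigma^*$ is uniformly positive definite, then the solution of $\dd x=v\,\dd t$, $\dd v=b\,\dd t+\Sigma\,\dd B$ has a density at every time after the initial one.} In a chart of $M$, with $t$ as time and $v=\dd x/\dd t$, the diffusion solves such an equation locally. Cover the slice $\{t=T\}$ by countably many small open boxes, and extend the coefficients outside each box. Almost surely the path stays in one box during $[u,T]$, for some rational $u<T$, and there it agrees with a solution of the extended equation. So $Z_\tau$ charges no null set.
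\end{proof}

\subsection{Poisson boundary in model manifolds}

\subsubsection{Minkowski and de Sitter space-times}

We deduce Theorem \ref{theo.causal} from Theorems \ref{theo.finite} and \ref{theo.hyp}, which are proved independently in Section \ref{sec.RW}.

In $\R^{1,d}$, choose the origin in the past of $\xi_0$. The path stays in the open future cone, which is $(0,\infty)\times_\alpha\Hyp^d$ with $\alpha(t)=t$ and $\xi=tx$. By Theorem \ref{theo.hyp}(a), $\xi_s/t_s^2=e^{-\eta_s}x_s$ converges to the null vector $Y=\frac12e^{\delta_\infty}(1,\theta_\infty)$, which generates $\Inv$. For every $\zeta$, we have $t_s^{-2}\langle\xi_s-\zeta,\xi_s-\zeta\rangle\to-1-2\langle\zeta,Y\rangle$. The past of the path is thus the half-space $\{-2\langle\zeta,Y\rangle<1\}$, and knowing it is equivalent to knowing $Y$.

In $\dS$ we may assume by homogeneity that $\xi_0^0+\xi_0^1>1$. The path stays in this region, which is $(0,\infty)\times_\alpha\R^d$ with $\alpha(t)=e^t$, through $\xi^0+\xi^1=e^t$ and $(\xi^2,\dots,\xi^{d+1})=e^tx$. By Theorem \ref{theo.finite}(1), $x_\infty\in\R^d$ generates $\Inv$. Moreover $2e^{-t_s}\xi_s\to(1+|x_\infty|^2,1-|x_\infty|^2,2x_\infty)$, and this null line determines $x_\infty$. \qed

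\subsubsection{Anti de Sitter space-time}

\paragraph{Three scalar equations.}
Let $\epsilon_0,\dots,\epsilon_{d+1}$ be the canonical basis of $\R^{2,d}$. The diffusion is given by the first two columns of the left invariant diffusion $g_s=(\xi,\dot\xi,e_1,\dots,e_d)$ in $\mathrm{SO}_0(2,d)$ which solves
\begin{equation}\label{eq.frame}
\dd\xi=\dot\xi\,\dd s,\qquad \dd\dot\xi=-\xi\,\dd s+\sigma\sum_ie_i\circ\dd B^i,\qquad \dd e_i=\sigma\dot\xi\circ\dd B^i.
\end{equation}
We write matrices in the Euclidean orthonormal basis
\[
f_1,f_{d+2}=\frac{\epsilon_0\pm\epsilon_2}{\sqrt2},\qquad f_2,f_{d+1}=\frac{\epsilon_1\pm\epsilon_3}{\sqrt2},\qquad f_j=\epsilon_{j+1}\quad(3\leq j\leq d).
\]
Let $N$ be the subgroup of lower triangular matrices with unit diagonal. The block $3\leq i,j\leq d$ of an element of $N$ is orthogonal, hence is the identity. The Iwasawa decomposition is
\[
g=\nu ak,\qquad \nu\in N,\quad a=\mathrm{diag}(e^\lambda,e^\mu,1,\dots,1,e^{-\mu},e^{-\lambda}),\quad k\in\mathrm{SO}(2)\times\mathrm{SO}(d).
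\]
Define $\theta$ by $k\epsilon_0=\cos\theta\,\epsilon_0+\sin\theta\,\epsilon_1$. Then $(\nu,\lambda,\mu,\theta)$ are global coordinates for $(\xi,\dot\xi)$, and $N$ acts by left translation on $\nu$ alone.

The forms $n(v)=v^0+v^2$ and $n'(v)=v^1+v^3$ are $\sqrt2$ times the first two coordinates in the basis $(f_j)$. Hence
\[
p:=n(\xi)=e^\lambda\cos\theta,\qquad q:=n(\dot\xi)=-e^\lambda\sin\theta,\qquad \Delta:=l(\dot\xi)=e^{\lambda+\mu},
\]
where $l=n(\xi)n'-n'(\xi)n$. In It\^o form, \eqref{eq.frame} gives $\dd p=q\,\dd s$ and
\[
\dd q=\bigl(\tfrac{d\sigma^2}2q-p\bigr)\dd s+\sigma\sum n(e_i)\dd B^i,\qquad
\dd\Delta=\tfrac{d\sigma^2}2\Delta\,\dd s+\sigma\sum l(e_i)\dd B^i.
\]
The forms $n,l$ are null and orthogonal, and $l(\xi)=0$. Expanding them in the frame $g$ gives $\sum n(e_i)^2=p^2+q^2$, $\sum l(e_i)^2=\Delta^2$ and $\sum n(e_i)l(e_i)=q\Delta$. By It\^o's formula, with $c=(d-2)\sigma^2/2>0$ and independent Brownian motions $\beta,\beta'$,
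\begin{equation}\label{eq.three}
\begin{aligned}
\dd\theta&=(1+c\sin\theta\cos\theta)\,\dd s-\sigma\cos\theta\,\dd\beta,\\
\dd\lambda&=(\sigma^2/2+c\sin^2\theta)\,\dd s-\sigma\sin\theta\,\dd\beta,\\
\dd\mu&=c\cos^2\theta\,\dd s+\sigma\cos\theta\,\dd\beta'.
\end{aligned}
\end{equation}

\begin{lemm}\label{lem.gap}
The angle $\theta_s$, lifted to $\R$, reaches every level above $\theta_0$. The ratios $\mu_s/s$ and $(\lambda_s-\mu_s)/s$ have positive limits.
\end{lemm}

\begin{proof}
Since $\dot p=q$, the angle crosses the zeros of the cosine only upwards, so $\theta_s\geq\theta_0-\pi$. For $K=c^2/\sigma^2$, the drift of $e^{K\theta}$ is
\[
Ke^{K\theta}\bigl(1+c\sin\theta\cos\theta+\tfrac12c^2\cos^2\theta\bigr)\geq\tfrac K2e^{K(\theta_0-\pi)}.
\]
The hitting time of any higher level thus has a finite mean. By the law of large numbers for the successive turns, the time average of a continuous periodic function $f(\theta_s)$ has a deterministic limit $\overline f$, the same for all $\theta_0$, and $\overline{\cos^2\theta}>0$. By \eqref{eq.three},
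\[
\mu_s/s\to c\,\overline{\cos^2\theta}>0,\qquad (\lambda_s-\mu_s)/s\to\sigma^2/2-c\,\overline{\cos2\theta}.
\]
The first equation of \eqref{eq.three} defines a flow $\theta_0\mapsto\theta_s$ of diffeomorphisms of the circle \cite{kunita}, whose derivative $\theta'_s$ satisfies
\[
\dd\log\theta'=\bigl(c\cos2\theta-\tfrac{\sigma^2}2\sin^2\theta\bigr)\dd s+\sigma\sin\theta\,\dd\beta .
\]
The mean of $\theta_s'$ over the circle is $1$, so $\int_0^{2\pi}\E[\log\theta_s']\,\dd\theta_0\leq0$ by Jensen's inequality. Dividing by $s$ and letting $s\to\infty$ gives $c\,\overline{\cos2\theta}\leq\frac{\sigma^2}2\overline{\sin^2\theta}$. The second limit is therefore at least $\frac{\sigma^2}2\overline{\cos^2\theta}>0$.
\end{proof}

\paragraph{Convergence of $\nu_s$.}
The variables $\rho_j=\sup_{j\leq s\leq j+1}\|g_j^{-1}g_s\|$ are identically distributed, and integrable because \eqref{eq.frame} is linear. So $\rho_j=O(j)$ almost surely. For $j\leq s\leq j+1$, decompose $k_jg_j^{-1}g_s=\tilde\nu\tilde a\tilde k$. Then $\nu_j^{-1}\nu_s=a_j\tilde\nu a_j^{-1}$. Since $\tilde a$ is the diagonal of $\tilde\nu\tilde a$, we have $\|\tilde a^{-1}\|=\|\tilde a\|\leq\rho_j$ and $\|\tilde\nu\|\leq\rho_j^2$. For large $j$, conjugation by $a_j$ multiplies each non-zero off-diagonal entry of $\tilde\nu$ by at most $\max(e^{-\mu_j},e^{\mu_j-\lambda_j})$. By Lemma \ref{lem.gap}, $\nu_j^{-1}\nu_s-\mathrm{Id}$ is exponentially small in $j$. Hence $\nu_s$ converges to some $\nu_\infty\in N$.

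\paragraph{Proof of Theorem \ref{theo.ads}.}
Apply Theorem \ref{theo.crit} with $G=\mathcal B=N$ and $Y=\nu_\infty$. Stabilizers are trivial, so only (L) has to be checked. An $N$-invariant function $h$ depends only on $(\lambda,\mu,\theta)$. At the hitting times of the levels $\theta_0+2\pi j$, the pair $(\lambda,\mu)$ is a random walk in $\R^2$, by \eqref{eq.three}. The limit of $h$ along this walk is unchanged by finite permutations of the increments, so it is constant by the Hewitt--Savage law. Thus $\nu_\infty$ generates $\Inv$.

It remains to identify $\nu_\infty$. We have
\begin{align*}
\sqrt2\,\xi_s&=\nu_s\bigl(e^{\lambda_s}\cos\theta_s\,f_1+e^{\mu_s}\sin\theta_s\,f_2\bigr)+o(1),\\
\sqrt2\,\dot\xi_s&=\nu_s\bigl(-e^{\lambda_s}\sin\theta_s\,f_1+e^{\mu_s}\cos\theta_s\,f_2\bigr)+o(1).
\end{align*}
As $\theta_s$ makes infinitely many turns, the limit points of $[\xi_s]$ are all the lines of the plane $\nu_\infty\mathrm{span}(f_1,f_2)$. They form the light circle $\ell_\infty$. As $\lambda_s-\mu_s\to\infty$, the longer vector converges in direction to $p_\infty=[\nu_\infty f_1]$. Finally, an element of $N$ preserving $[f_1]$ and $\mathrm{span}(f_1,f_2)$ also preserves their orthogonal spaces. It is then block upper triangular, with blocks of sizes $1,1,d-2,1,1$, and so it is the identity. Therefore $(p_\infty,\ell_\infty)$ determines $\nu_\infty$. \qed

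\subsection{Poisson boundary in Robertson--Walker space-times}\label{sec.RW}

From now on $G=\mathrm{Isom}(M)$. By the Markov property, we may assume $\dot t_0>1$ when proving almost sure asymptotic statements. The letter $K$ denotes constants which may depend on the starting point.

\subsubsection{The temporal process}

Use $t$ as time, and let $\gamma_t$ be the value of $\dot t_s$ when $t_s=t$. By \eqref{eq.temp},
\begin{equation}\label{eq.gamma}
\dd\gamma=\Bigl(\tfrac{d\sigma^2}2-H\,(\gamma-\gamma^{-1})\Bigr)\dd t+\sigma\sqrt{\gamma-\gamma^{-1}}\,\dd B,\qquad \dd C=\frac{\sigma^2\,\dd t}{\gamma^3-\gamma}.
\end{equation}
A $G$-invariant function depends only on $(t,\dot t)$, so the next lemma gives (L).

\begin{lemm}\label{lem.L}
The bounded harmonic functions of $(t_s,\dot t_s)$ are constant.
\end{lemm}

\begin{proof}
Take two independent solutions $\gamma,\gamma'$ of \eqref{eq.gamma}, observed from the later of their starting times. The drift is non-increasing in $\gamma$, so until they meet $|\gamma-\gamma'|$ is a non-negative local supermartingale. Its martingale part is bounded below, hence has a finite bracket. If they never meet, we get $\int^\infty(\gamma-\gamma^{-1})\dd t<\infty$. But then \eqref{eq.gamma} gives $\gamma_t/t\to d\sigma^2/2$, a contradiction. So they meet almost surely, and optional stopping concludes.
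\end{proof}

Next we show that $\gamma_t$ is of order $m(t)$. From $m(t)=\int_0^t\exp(-\int_{t-u}^tH)\,\dd u$ and the monotonicity of $H$, we get
\begin{equation}\label{eq.m}
\max\bigl(1/t,H(t)\bigr)\leq 1/m(t)\leq e\max\bigl(2/t,H(t/2)\bigr).
\end{equation}

\begin{lemm}\label{lem.size}
For $t\geq t_0+1$,
\[
\E[\gamma_t]\leq Km(t),\qquad \E[\gamma_t^{-2}]\leq Km(t)^{-2},\qquad \E[\gamma_t^{-3}]\leq Km(t)^{-3}\Lambda(m(t)).
\]
\end{lemm}

\begin{proof}
Put $U=\alpha\gamma$ and $A_t=\frac{\sigma^2}2\int_{t_0}^t\alpha$. For $t\geq t_0+1$, the ratio $A_t/\alpha(t)$ is comparable to $m(t)$, which is bounded below. By \eqref{eq.gamma},
\[
\dd U=d\,\dd A+\gamma^{-1}\dd\alpha+\dd Q,\qquad \dd\langle Q\rangle\leq2U\,\dd A,
\]
where $Q$ is a local martingale. Hence $\E[U_t]\leq U_{t_0}+dA_t+\alpha(t)$, which is the first bound.

Now fix $T\geq t_0+1$ and $y>0$, and let $\Phi=r^{-d}e^{-U/r}$ with $r=(1+y)A_T-A$. This function is convex and decreasing in $U$, and $\partial_A\Phi+d\,\partial_U\Phi+U\partial_U^2\Phi=0$. So it is a supermartingale on $[t_0,T]$, which gives $\E[e^{-U_T/(yA_T)}]\leq y^d$. Therefore $\Prob(U_T\leq yA_T)\leq e\,y^d$, that is, $\Prob(\gamma_T\leq u)\leq K(u/m(T))^d$ for all $u>0$. The other two bounds follow from $\E[\gamma_T^{-p}]=p\int_1^\infty u^{-p-1}\Prob(\gamma_T\leq u)\,\dd u$.
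\end{proof}

\begin{prop}\label{prop.clock}
Let $f\geq1$ be a continuous function of $t$. Almost surely:
\begin{enumerate}[\rm(i)]
\item $\eta_s-D_s$ converges;
\item $\int^\infty f(t_s)\dd C_s$ is finite if $\int^\infty fm^{-3}\Lambda(m)\dd t<\infty$, and infinite if $\int^\infty fm^{-3}\dd t=\infty$;
\item $C_\infty<\infty$ if \eqref{eq.H} holds, and $C_\infty=\infty$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $0\leq\dd(\eta-D)\leq\dd t/(\alpha\gamma^2)$. By Lemma \ref{lem.size}, the mean of $1/(\alpha\gamma^2)$ is at most $K\alpha/(\int_0^t\alpha)^2$, which is integrable at infinity.

\smallskip
(ii) The drift and the bracket of $\gamma^{-3}$ are $O(\gamma^{-3})\dd t$. So on the event $\mathcal E=\{\int^\infty\gamma^{-3}\dd t<\infty\}$ this process converges, necessarily to $0$, and $\dd C\sim\sigma^2\gamma^{-3}\dd t$. The first claim now follows from Lemma \ref{lem.size}.

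For the second, let $\psi(t,y)\geq0$ be non-increasing in $y$. We claim that
\begin{equation}\label{eq.div}
\int^\infty\psi(t,Km(t))\dd t=\infty\ \text{ for all }K\geq1\quad\Longrightarrow\quad\int^\infty\psi(t,\gamma_t)\dd t=\infty\ \text{ a.s.}
\end{equation}
Otherwise the last integral is bounded on an event of probability $2\varepsilon>0$. By Markov's inequality, choose $K$ such that $\Prob(\gamma_t>Km(t))\leq\varepsilon$ for all $t\geq t_0+1$. The expectation of the integral over that event is then at least $\varepsilon\int^\infty\psi(t,Km(t))\dd t=\infty$, which is absurd. Take $\psi=f(t)y^{-3}$ and use $\dd C\geq\sigma^2\gamma^{-3}\dd t$.

\smallskip
(iii) The function $y^3\Lambda(1/y)$ is increasing, and doubling $y$ multiplies it by at most $8$. By \eqref{eq.m}, condition \eqref{eq.H} is thus equivalent to $\int^\infty m^{-3}\Lambda(m)\dd t<\infty$. So (ii) gives everything but the divergence for $d=3$. In that case, the bounded process $\gamma^{-2}\log\gamma$ has bracket $O(\gamma^{-3})\dd t$ and drift
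\[
H\,(1-\gamma^{-2})\,\gamma^{-2}(2\log\gamma-1)+O(\gamma^{-3}).
\]
Hence $\int^\infty H\gamma^{-2}\Lambda(\gamma)\dd t<\infty$ on $\mathcal E$. If \eqref{eq.H} fails, then \eqref{eq.div} applies to $\psi=H(t)y^{-2}\Lambda(y)$, since $m\leq1/H$. So $\mathcal E$ is negligible and $C_\infty=\infty$.
\end{proof}

If the horizon is infinite, then $(t-1)H(t)\leq\log(\alpha(t)/\alpha(1))=O(\log t)$. So \eqref{eq.H} holds, $C_\infty<\infty$ and $D_\infty=\infty$.

\subsubsection{The angular momentum}\label{sec.momentum}

Let $S=1$, $1+|\eta|$ or $e^{|\eta|}$ according as $\kappa=1$, $0$ or $-1$, and put
\[
J=\int_0^\infty S(t_s)^2\,\dd C_s .
\]
By Lemma \ref{lem.L}, the convergence of this integral at infinity has probability $0$ or $1$, the same for all starting points. Since $D_s\leq\eta_s-\eta_0$, the quantities $|x_s|$, $|\mathsf c(D_s)|$ and $|\mathsf s(D_s)|$ are at most $KS(t_s)$.

A unit tangent vector $e$ at $x\in M$ satisfies $|e|\leq|x|$. If it makes an angle $\varphi$ with a geodesic from $(1,0,\dots,0)$ to $x$, then
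\begin{equation}\label{eq.wedge}
|x\wedge e|^2=\cos^2\varphi+|x|^2\sin^2\varphi .
\end{equation}
Indeed, the radial and transverse unit vectors give orthogonal bivectors of norms $1$ and $|x|$.

The bivector $x\wedge\Theta$ is conserved by the geodesic flow. By \eqref{eq.space}, the process
\[
W_s:=e^{(d-1)C_s/2}\,x_s\wedge\Theta_s
\]
is a local martingale, with $\dd W=e^{(d-1)C/2}\sqrt{\dot C}\sum_i x\wedge e_i\,\dd B^i$. By \eqref{eq.wedge}, the sum $\langle W\rangle$ of the brackets of its coordinates satisfies
\begin{equation}\label{eq.bracket}
(d-2)\,|x|^2\dd C\leq e^{-(d-1)C}\,\dd\langle W\rangle\leq(d-1)\,|x|^2\dd C.
\end{equation}

\begin{prop}\label{prop.rays}
If $J<\infty$, then $R_s$ converges in $T^1M$ and its limit $R_\infty$ generates $\Inv$.
\end{prop}

\begin{proof}
We have $C_\infty<\infty$, so by \eqref{eq.bracket} both $W_s$ and $x_s\wedge\Theta_s$ converge. It follows that the vectors $e_i$ stay bounded. This is obvious if $\kappa\geq0$. If $\kappa=-1$, they are unit vectors Lorentz-orthogonal to the plane $\mathrm{span}(x_s,\Theta_s)$, which converges to a time-like plane. Now \eqref{eq.space} gives
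\[
\dd\bigl[\phi_{-D}(x,\Theta)\bigr]=\bigl(-\mathsf s(D)\,\dd\Xi,\;\mathsf c(D)\,\dd\Xi\bigr).
\]
The drift and the bracket of the right-hand side are $O(S^2)\dd C$, so $\phi_{-D_s}(x_s,\Theta_s)$ converges. By Proposition \ref{prop.clock}(i), so does $R_s$.

Apply Theorem \ref{theo.crit} with $\mathcal B=T^1M$ and $Y=R_\infty$. Write $R_s=g_sR_\infty$ with $g_s\to\mathrm{Id}$ in $G$. If $k$ fixes $R_\infty$, then $g_skg_s^{-1}$ fixes $R_s$, hence $Z_s$, and it tends to $k$. This is (S).
\end{proof}

When $J=\infty$, the boundary will be the causal limit $Y$ of the path. If the horizon is finite, $x_s$ has finite length and we set $Y=x_\infty$. In the hyperbolic case with infinite horizon, $Y$ is given by the next lemma.

\begin{lemm}\label{lem.hyp}
If $M=\Hyp^d$ and the horizon is infinite, then $e^{-\eta_s}x_s$ converges to a non-zero future null vector $Y$.
\end{lemm}

\begin{proof}
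The ratio $\chi=\Theta^0/x^0\in[-1,1]$ satisfies $\dd\chi=(1-\chi^2)\dd D+\dd\Xi^0/x^0$. The integral of the last term converges, because $|e_i^0|,|\Theta^0|\leq x^0$ and $C_\infty<\infty$. Hence $\int^\infty(1-\chi^2)\dd D<\infty$ and $\chi$ converges, to $\pm1$ since $D_\infty=\infty$. As $\dd\log x^0=\chi\,\dd D$ and $x^0\geq1$, the limit is $1$. So $\int^\infty(1-\chi)\dd D<\infty$, and $e^{-D}x^0$ has a positive limit.

Next, $V=e^{-D}(x+\Theta)$ satisfies $\dd V=e^{-D}\dd\Xi$. It converges, since $|e_i|,|\Theta|\leq|x|=O(e^D)$. From $\dd(e^Dx)=e^{2D}V\dd D$ we get $e^{-D}x\to V_\infty/2$. This limit is null because $\langle x,x\rangle=-1$. We conclude with Proposition \ref{prop.clock}(i).
\end{proof}

\begin{prop}\label{prop.causal}
Suppose that $J=\infty$, and that the horizon is finite or $M=\Hyp^d$. Then the plane $P_s=\mathrm{span}(x_s,\Theta_s)$ does not converge, and $Y$ generates $\Inv$.
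\end{prop}

\begin{proof}
In both situations $|x_s|$ is comparable to $S(t_s)$. By \eqref{eq.bracket}, some coordinate of $W$ has an infinite bracket, so $W$ is unbounded. Let $\beta$ be a linear form on bivectors. The local martingale $\beta(W_s)$ either converges or vanishes at arbitrarily large times. Either way,
\[
\liminf_{s\to\infty}|\beta(W_s)|/|W_s|=0.
\]
Almost surely this holds for a countable dense set of forms. By compactness, almost surely \emph{every} form $\beta$ vanishes at some limit point of $W_s/|W_s|$. Since $x_s\wedge W_s=0$ and $[x_s]\to[Y]$, each limit point can be written $Y\wedge v$.

Let $\Sigma=\ker l$ be any hyperplane of $\R^{d+1}$ containing $Y$. Choose a form $l'$ with $l'(Y)=1$ and take $\beta=l'\wedge l$. Then $\beta(Y\wedge v)=l(v)$, so $\Sigma$ contains a limit plane $\lim P_{s_n}$. In particular, $P_s$ does not converge.

We can therefore write $\Sigma$ as a limit of hyperplanes $\Sigma_n\supset P_{s_n}$. Suppose that $\Sigma$ meets $M$. The reflection of $M$ in $\Sigma_n\cap M$ fixes $Z_{s_n}$, and it converges to the reflection in $\Sigma\cap M$. The latter is thus an asymptotic symmetry. These reflections generate the stabilizer of $Y$. Indeed, this stabilizer is $\mathrm O(d)$ if $Y\in M$ and the Euclidean isometry group of a horosphere if $Y$ is null, and in both cases we have obtained all its reflections. So (S) holds, and Theorem \ref{theo.crit} applies with $\mathcal B$ equal to $M$ or to the future light cone.
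\end{proof}

\subsubsection{End of the proofs}

\paragraph{Finite horizon.}
Here $S(t_s)$ is bounded, so by Proposition \ref{prop.clock}(iii), $J<\infty$ if and only if \eqref{eq.H} holds. If it fails, apply Proposition \ref{prop.causal}. If it holds, apply Proposition \ref{prop.rays} and note that $(x_s,\Theta_s)\to\phi_{\eta(\infty)}(R_\infty)$. This proves Theorem \ref{theo.finite}.

\paragraph{Flat and spherical fibers.}
If $M=\R^d$ and $tH\to c\in(0,1]$, then $m$ is comparable to $t$ by \eqref{eq.m}, and $S^2=O(t^{2-c})$. Proposition \ref{prop.clock}(ii) gives $J<\infty$, and $R_s=(x_s-\eta_s\Theta_s,\Theta_s)$. If $M=\Sph^d$, then $J=C_\infty<\infty$, and we put $(u_\infty,v_\infty)=R_\infty$. In both cases, Theorem \ref{theo.rays} is Proposition \ref{prop.rays}.

\paragraph{Hyperbolic fiber.}
Lemma \ref{lem.hyp} gives the two limits of Theorem \ref{theo.hyp}, with $Y=\frac12e^{\delta_\infty}(1,\theta_\infty)$. Proposition \ref{prop.clock}(ii) with $f=S^2$ gives the two tests for the finiteness of $J$. If $\alpha(t)\leq t$ for large $t$, then $e^\eta\geq t/K$ while $m\leq t$, so $\int^\infty e^{2\eta}m^{-3}\dd t=\infty$.

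If $J=\infty$, Proposition \ref{prop.causal} gives (a). If $J<\infty$, then $R_\infty=(u,v)$ generates $\Inv$ by Proposition \ref{prop.rays}, and $Y=(u+v)/2$. It remains to see that $R_\infty$ is not a function of $Y$. For a null set $\mathcal N\subset T^1M$, let $h(z)=\Prob_z(R_\infty\in\mathcal N)$. By Fubini's theorem $h(gz)=0$ for almost every $g$, so $h=0$ by (R). The law of $R_\infty$ is thus absolutely continuous. It cannot be carried by a measurable section of the submersion $(u,v)\mapsto u+v$ onto the light cone, whose fibers have dimension $d-1$. This proves (b) and completes the proof of Theorem \ref{theo.hyp}. \qed

\end{document}
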